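\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\di}{\diamond}
\newcommand{\cone}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zeta values and alternating series]{Zeta values of real quadratic
fields, continued fractions and alternating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Garoufalidis and Pommersheim for the
partial zeta values of a real quadratic field at nonpositive integers. After
multiplication by $4^{1-s}-1$, the zeta function splits into alternating
series that can be summed by finite differences, as in Euler's treatment of
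the Riemann zeta function. The proof rests on geometric series and Taylor's
theorem. It uses no toric geometry, Euler--Maclaurin formula or Mellin
transform, and it leaves no error term to be cancelled.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the main theorem of Garoufalidis and Pommersheim
\cite[Theorem 1]{GP}, which expresses the zeta values of a real quadratic
field as polynomials in the entries of a continued fraction. Our theme is that
the theorem follows from Euler's method of alternating series and one identity
between rational functions. The proof is self-contained, and includes the
analytic continuation.

\subsection{Zeta functions}

The zeta function of a totally real field is a sum of partial zeta functions,
one for each narrow ideal class. Their values at nonpositive integers are
rational, by work of Klingen and Siegel; see \cite{Kl,Si}. Shintani \cite{Sh}
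computed these values by summing over the lattice points of finitely many
cones. For a real quadratic field, Zagier \cite{Za1,Za2} obtained such cones
from a periodic continued fraction. We recall his construction, normalized as
in \cite[Section 3.1]{GP}.

Let $b=(b_0,\dots,b_{r-1})$ be a sequence of integers $b_i\ge2$, not all equal
to $2$, and read its indices modulo $r$. The numbers
\[
\omega_i=b_i-\cfrac{1}{b_{i+1}-\cfrac{1}{b_{i+2}-\cdots}}
\]
are real quadratic irrationals. Define $A_i$ for $i\in\Z$ by $A_0=1$ and
$A_{i-1}=\omega_iA_i$. Since $\omega_i+1/\omega_{i+1}=b_i$, we have
\begin{equation}\label{eq.rec}
A_{i-1}+A_{i+1}=b_iA_i .
\end{equation}
Thus every $A_i$ lies in the lattice $M_b=\Z A_{-1}+\Z A_0$ of the field
$\Q(\omega_0)$. We write $\cone{a,c}$ for the closed cone spanned by $a$ and
$c$ in the plane $M_b\otimes\R$, and put $\tau_b=\cone{A_0,A_r}$. Let $Q_b$ be
the quadratic form on this plane with $Q_b(a)=q\,aa'$ for $a\in M_b$. Here
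$a'$ is the conjugate of $a$, and $q$ is the numerator of
$b_1-1/(b_2-\dots-1/b_{r-1})$, with $q=1$ if $r=1$.

\begin{definition}
For $\re s>1$, let
\[
\zeta_{Q_b,\tau_b}(s)=\sum_{0\ne a\in\tau_b\cap M_b}\frac{wt(a)}{Q_b(a)^s},
\]
where $wt(a)$ is $1$ in the interior of $\tau_b$ and $1/2$ on its boundary.
\end{definition}

Up to a rescaling of $Q_b$, the zeta function of every narrow ideal class of a
real quadratic field has this form. To state the formula for its values,
define rational numbers $\lambda_j$ by
$h/(1-e^{-h})=\sum_{j\ge0}\lambda_jh^j$, and for even $d\ge2$ define the
polynomials
\[
P_d(X,Y)=\sum_{\substack{j+k=d\\ j,k>0}}(-1)^j\lambda_j\lambda_kX^{j-1}Y^{k-1},
\qquad
R_d(X,Y)=\frac{X^{d-1}+Y^{d-1}}{X+Y}.
\]
In \cite{GP} the sign $(-1)^j$ is replaced by $-1$ for $d=2$ and by $1$ for
$d>2$. This gives the same polynomial, because $\lambda_j=0$ for odd $j>1$.
For a differential operator $L$, we write $L\di f$ for the value of $Lf$ at
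the origin.

\begin{theorem}[Garoufalidis--Pommersheim]\label{thm.main}
For every integer $n\ge0$,
\begin{multline}\label{eq.main}
\zeta_{Q_b,\tau_b}(-n)=(-1)^nn!\sum_{i=1}^r\Bigl\{
P_{2n+2}(\partial_x,\partial_y)\di e^{-Q_b(xA_{i-1}+yA_i)}\\
+\lambda_{2n+2}\,b_i\,R_{2n+2}(\partial_x,\partial_y)\di
e^{-Q_b(xA_{i-1}+yA_{i+1})}\Bigr\}.
\end{multline}
For fixed $r$ and $n$, this is a polynomial in $b_0,\dots,b_{r-1}$ with
rational coefficients, invariant under cyclic permutation.
\end{theorem}

\subsection{Alternating series}

Euler found the values of the Riemann zeta function at negative integers by
passing to the series $(2^{1-s}-1)\zeta(s)=\sum_{k\ge1}(-1)^kk^{-s}$. The
generating function of its coefficients is $-u/(1+u)$, which has no pole at
$u=1$, and the values can be read from the expansion of this function at that
point. In dimension two the corresponding factor is $4^{1-s}-1$. Let $D_i$
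denote the derivative along the vector $A_i$.

\begin{theorem}\label{thm.alt}
The function $(4^{1-s}-1)\,\zeta_{Q_b,\tau_b}(s)$ extends to an entire
function. For every integer $n\ge0$, its value at $s=-n$ is
$\sum_{i=1}^r\Phi_i\di Q_b^n$, where $\Phi_i$ is the power series
\[
\Phi_i=\frac{1+e^{D_i}+\dots+e^{(b_i-1)D_i}}{(1+e^{D_{i-1}})(1+e^{D_{i+1}})}
-\frac{1+2e^{D_i}}{(1+e^{D_{i-1}})(1+e^{D_i})}.
\]
\end{theorem}

The constant term of $\Phi_i$ is $(b_i-3)/4$. So the case $n=0$ is the
classical formula of Meyer and Zagier,
\[
\zeta_{Q_b,\tau_b}(0)=\frac1{12}\sum_{i=1}^r(b_i-3).
\]
We obtain \eqref{eq.main} in the same way, from the terms of degree $2n$.

\subsection{Is the Euler--Maclaurin formula needed?}

The proof below shows that it is not. Two questions remain:
\begin{itemize}
\item Which steps of the earlier proofs disappear?
\item Which ideas come from earlier work?
\end{itemize}

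We begin with the first. The proof in \cite{GP} passes from the zeta function
to the asymptotic expansion of an exponential sum, by a Mellin transform. It
computes that expansion from the Brion--Vergne version of the Euler--Maclaurin
formula and the additivity of Todd power series. The outcome differs from
\eqref{eq.main} by a term involving Gaussian integrals, and a separate
calculation is needed to see that this term is zero. Jun and Lee \cite{JL}
prove the analogue for ordinary continued fractions along the same lines, with
another Euler--Maclaurin formula and a section devoted to the vanishing. Lee,
Jun and Chae \cite{LJC} have a short vanishing argument for a related formula,
but they take Siegel's evaluation of the zeta values as given. Zagier's method
\cite{Za2} avoids toric geometry. It still uses the Mellin transform, the
Euler--Maclaurin formula and the Gaussian integrals, and each cone contributes
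a rational function of the coefficients of its quadratic form. A further
argument is then needed to reach a polynomial; see also Kramer \cite{Kr}. Here
the finite difference argument of Lemma \ref{lem.euler} replaces all of the
analysis. No integral is evaluated, and no coefficient of $Q_b$ ever enters a
denominator.

We turn to the second question. The decomposition into cones is Zagier's
\cite{Za1}. Lemma \ref{lem.euler} is Euler's transformation of series, carried
out in a cone; for the Riemann zeta function, see Sondow \cite{So}. The idea
of removing the poles of Shintani's generating functions by twisting with
roots of unity is that of Cassou-Nogu\`es \cite{CN}, and de Crisenoy and
Essouabri \cite{CE} treat such twisted series by a discrete method. We regard
Lemma \ref{lem.euler} as a variant of these results. The way in which two
fractions combine to give $b_iR_d$ in Section \ref{sub.main} is taken from the
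computation of the Todd series in \cite[Section 2.3]{GP}.

The twists in \cite{CN,CE} are nontrivial on every generator of the cone. The
signs produced by $4^{1-s}-1$ are not, so each cone keeps its poles. The step
that we believe to be new is Lemma \ref{lem.key}, which cancels these poles
between neighboring cones before any analytic continuation is made.

\subsection{Plan of the proof}

Section \ref{sec.alt} contains the two lemmas just mentioned. In Section
\ref{sec.zeta} we verify the standard properties of $(M_b,Q_b,\tau_b)$, prove
Theorem \ref{thm.alt}, and deduce Theorem \ref{thm.main}. The results of
\cite{GP} on Todd series and Dedekind sums are neither used nor reproved.

\section{The alternating series of a cone}\label{sec.alt}

In Section \ref{sub.euler} we evaluate a Dirichlet series whose generating
function is rational and has no pole at $1$. In Section \ref{sub.key} we
build such a generating function from two adjacent cones.

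\subsection{Euler's transformation}\label{sub.euler}

Let $C$ be the cone spanned by two independent vectors of a rank two lattice
$M$, and let $Q$ be a quadratic form that is positive on $C\setminus\{0\}$.
The formal series $S=\sum_{a\in C\cap M}c_az^a$ with real coefficients form a
ring, in which $1\pm z^a$ is invertible for $a\ne0$. For a function $f$, put
\[
S[f]=\sum_{c_a\ne0}c_af(a).
\]
We have $Q(a)\gg|a|^2$ on $C$. So if $c_0=0$ and the $c_a$ are bounded, then
$S[Q^{-s}]$ converges absolutely for $\re s>1$.

Let $D_a$ be the derivative along $a$. If $p$ is a finite sum of monomials
$z^a$ with real coefficients, let $\hat p$ be the result of substituting
$e^{D_a}$ for $z^a$. This is a ring homomorphism into the power series in two
partial derivatives. For a polynomial $f$, Taylor's formula says that
$p[f]=\hat p\di f$.

\begin{lemma}\label{lem.euler}
Let $S$ have bounded coefficients and no constant term. Suppose that $gS=p$,
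where $g$ and $p$ are finite sums and the coefficients of $g$ have nonzero
sum. Then $S[Q^{-s}]$ extends to an entire function, whose value at $s=-n$ is
$(\hat p/\hat g)\di Q^n$ for every integer $n\ge0$.
\end{lemma}

\begin{proof}
Scale $g$ and $p$ so that the coefficients of $g$ have sum $1$, and put
$\Delta=1-g$. Then $\hat\Delta$ has no constant term. Iterating $S=p+S\Delta$
gives
\[
S=p_N+S\Delta^N,\qquad p_N=p\,(1+\Delta+\dots+\Delta^{N-1}).
\]
Write $\Delta^N=\sum_h\delta_hz^h$. For $\re s>1$ we obtain
\begin{equation}\label{eq.euler}
S[Q^{-s}]=p_N[Q^{-s}]+\sum_{a\ne0}c_a\sum_h\delta_h\,Q(a+h)^{-s}.
\end{equation}
The first term is entire, since $p_N$ is a finite sum without constant term.

The series $\hat\Delta^N$ has no terms of degree less than $N$. Hence
$\sum_h\delta_hf(a+h)=0$ for every polynomial $f$ of degree less than $N$. In
the inner sum of \eqref{eq.euler} we may therefore subtract from $Q^{-s}$ its
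Taylor polynomial of degree $N-1$ at $a$. The segments from $a$ to $a+h$ lie
in $C\setminus\{0\}$, where the derivatives of order $N$ of $Q^{-s}$ are
continuous and homogeneous of degree $-2s-N$. By Taylor's theorem the inner
sum is $O(|a|^{-2\re s-N})$, locally uniformly in $s$. Thus \eqref{eq.euler}
continues $S[Q^{-s}]$ holomorphically to $\re s>1-N/2$, for every $N$.

Now take $s=-n$ and $N>2n+2$. Since $Q^n$ is a polynomial of degree less than
$N$, every inner sum vanishes. What remains is
\[
p_N[Q^n]=\frac{\hat p\,(1-\hat\Delta^N)}{\hat g}\di Q^n
=\frac{\hat p}{\hat g}\di Q^n. \qedhere
\]
\end{proof}

\subsection{Cancellation between adjacent cones}\label{sub.key}

A half-open cone spanned by a lattice basis has the generating function
\[
G(u,v)=\sum_{k\ge0,\ l\ge1}u^kv^l=\frac{v}{(1-u)(1-v)}.
\]
Multiplying its Dirichlet series by $4^{1-s}-1$ replaces $G(u,v)$ by
$4G(u^2,v^2)-G(u,v)$, which still has poles along $u=1$ and $v=1$. We split
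this difference in two by doubling one generator at a time, and we take the
second piece from the next cone. That is, we put
\begin{equation}\label{eq.F}
F(u,v,w)=\bigl(4G(u^2,v^2)-2G(u,v^2)\bigr)+\bigl(2G(v,w^2)-G(v,w)\bigr).
\end{equation}

\begin{lemma}\label{lem.key}
Let $u,v,w$ be elements of a commutative ring in which $1\pm u$, $1\pm v$ and
$1\pm w$ are invertible. If $uw=v^m$ for an integer $m\ge1$, then
\[
F(u,v,w)=\frac{1+v+\dots+v^{m-1}}{(1+u)(1+w)}-\frac{1+2v}{(1+u)(1+v)}.
\]
\end{lemma}

\begin{proof}
The two differences in \eqref{eq.F} are
\[
\frac1{1+u}\cdot\frac{2v^2}{1-v^2}
=\frac1{1+u}\Bigl(\frac1{1-v}-\frac{1+2v}{1+v}\Bigr)
\qquad\text{and}\qquad
-\frac1{1-v}\cdot\frac{w}{1+w}.
\]
In their sum, $1/(1-v)$ is multiplied by
\[
\frac1{1+u}-\frac w{1+w}=\frac{1-uw}{(1+u)(1+w)}=\frac{1-v^m}{(1+u)(1+w)}.
\qedhere
\]
\end{proof}

\section{Zeta functions of real quadratic fields}\label{sec.zeta}

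From now on we write $M$, $Q$ and $\zeta_b$ for $M_b$, $Q_b$ and
$\zeta_{Q_b,\tau_b}$.

\subsection{Properties of the triples $(M_b,Q_b,\tau_b)$}

The following facts are known; compare \cite{Za2} and \cite[Section 3.1]{GP}.
We include a short proof. Put $Q_{l,m}(x,y)=Q(xA_l+yA_m)$.

\begin{lemma}\label{lem.triple}
\textup{(a)} For fixed $r$, the coefficients of $Q_{l,m}$ are integer
polynomials in $b_0,\dots,b_{r-1}$, and the cyclic substitution
$b_j\mapsto b_{j+1}$ turns $Q_{l,m}$ into $Q_{l+1,m+1}$. In particular,
$Q_{l+r,m+r}=Q_{l,m}$.

\textup{(b)} Each pair $A_{i-1},A_i$ is a basis of $M$. For $l<m$, the vectors
$A_l,A_m$ are independent, the cones $\cone{A_{i-1},A_i}$ with $l<i\le m$
subdivide $\cone{A_l,A_m}$, and $Q$ is positive on
$\cone{A_l,A_m}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take determinants in the basis $A_{-1},A_0$, and let $K_{l,m}=\det(A_l,A_m)$.
By \eqref{eq.rec},
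\[
K_{l,l}=0,\qquad K_{l,l+1}=1,\qquad K_{l,m-1}+K_{l,m+1}=b_mK_{l,m}.
\]
So $K_{l,m}$ is an integer polynomial in the $b_j$, which the cyclic
substitution turns into $K_{l+1,m+1}$. This recursion also gives the
numerators of a continued fraction, so $K_{0,r}=q$.

Since the $\omega_i$ have period $r$, we have $A_{i+r}=\eta A_i$ with
$\eta=A_r$. The alternating forms $\det(a,c)$ and $ac'-a'c$ on $M$ are
proportional, so $\det(a,\eta a)$ is a constant multiple of $aa'$. Taking
$a=1$ shows that the constant is $K_{0,r}=q$. Thus $Q(a)=\det(a,\eta a)$, and
\begin{equation}\label{eq.Qlm}
Q_{l,m}(x,y)=K_{l,l+r}\,x^2+(K_{l,m+r}+K_{m,l+r})\,xy+K_{m,m+r}\,y^2.
\end{equation}
This proves (a).

Since all $b_m\ge2$, induction shows that $K_{l,m}$ increases strictly with
$m$ for $m\ge l$. Hence $\det(A_l,A_m)>0$ whenever $l<m$. Together with
$K_{i-1,i}=1$, this gives the assertions about bases and cones. By
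\eqref{eq.Qlm}, it also shows that each $Q_{i-1,i}$ has positive coefficients,
which gives the positivity of $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.alt}}

We use the notation of Section \ref{sub.euler} with $C=\cone{A_0,A_{r+1}}$,
and put $z_i=z^{A_i}$. Since $Q(A_0)=Q(A_r)$, the two boundary rays of
$\tau_b$ contribute equally to $\zeta_b$. We may therefore give weight $0$ to
the ray through $A_0$ and weight $1$ to the ray through $A_r$. By Lemma
\ref{lem.triple}(b), for $\re s>1$,
\[
\zeta_b(s)=\sum_{i=1}^r\ \sum_{k\ge0,\ l\ge1}Q(kA_{i-1}+lA_i)^{-s}
=\sum_{i=1}^rG(z_{i-1},z_i)[Q^{-s}].
\]
Let $S_i=F(z_{i-1},z_i,z_{i+1})$ for $1\le i\le r$, and add up the series
$S_i[Q^{-s}]$. Because $Q_{r,r+1}=Q_{0,1}$, we may shift $i$ by one in the
last two terms of \eqref{eq.F}. The two middle terms then cancel. Since
$Q(2a)=4Q(a)$, the outer terms give
\[
\sum_{i=1}^rS_i[Q^{-s}]=(4^{1-s}-1)\,\zeta_b(s).
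\]

By \eqref{eq.F}, the series $S_i$ has bounded coefficients and no constant
term. By \eqref{eq.rec}, we have $z_{i-1}z_{i+1}=z_i^{b_i}$. So Lemma
\ref{lem.key} shows that, for $g=(1+z_{i-1})(1+z_i)(1+z_{i+1})$, the product
$p=gS_i$ is a finite sum with $\hat p/\hat g=\Phi_i$. The coefficients of $g$
have sum $8$, and the theorem follows from Lemma \ref{lem.euler}. \qed

\subsection{Proof of Theorem \ref{thm.main}}\label{sub.main}

Let $d=2n+2$. By Theorem \ref{thm.alt}, the function $\zeta_b$ is regular at
$-n$, and
\[
(2^d-1)\,\zeta_b(-n)=\sum_{i=1}^r\Phi_i\di Q^n .
\]
Only the part of $\Phi_i$ of degree $2n$ contributes. For a homogeneous
polynomial $H$ of that degree, the chain rule gives
\begin{equation}\label{eq.chain}
H(D_l,D_m)\di Q^n=H(\partial_x,\partial_y)\di Q_{l,m}^n
=(-1)^nn!\,H(\partial_x,\partial_y)\di e^{-Q_{l,m}}.
\end{equation}

We have $D_{i-1}+D_{i+1}=b_iD_i$. So Lemma \ref{lem.key}, now applied in the
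field of fractions of the power series ring, gives
$\Phi_i=F(e^{D_{i-1}},e^{D_i},e^{D_{i+1}})$. By the definition of the
$\lambda_j$,
\[
G(e^X,e^Y)=\frac1{XY}\cdot\frac{-X}{1-e^X}\cdot\frac{Y}{1-e^{-Y}}
=\sum_{j,k\ge0}(-1)^j\lambda_j\lambda_kX^{j-1}Y^{k-1}.
\]
Insert this in \eqref{eq.F}. All four terms become power series when
multiplied by $D_{i-1}D_iD_{i+1}$, so we may compare homogeneous parts. The
part of $\Phi_i$ of degree $2n$ is
\[
\sum_{\substack{j+k=d\\ j,k\ge0}}(-1)^j\lambda_j\lambda_k
\Bigl\{(2^d-2^k)\,D_{i-1}^{j-1}D_i^{k-1}+(2^k-1)\,D_i^{j-1}D_{i+1}^{k-1}\Bigr\}.
\]
The terms with $k=0$ and $k=d$ add up to
\[
(2^d-1)\,\lambda_d\,\frac{D_{i-1}^{d-1}+D_{i+1}^{d-1}}{D_i}
=(2^d-1)\,\lambda_d\,b_i\,R_d(D_{i-1},D_{i+1}).
\]
The other terms are polynomials. Apply them to $Q^n$ and sum over $i$. By
\eqref{eq.chain} and $Q_{r,r+1}=Q_{0,1}$, we may again shift $i$ by one in the
second monomial. The two coefficients then add up to
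$(2^d-2^k)+(2^k-1)=2^d-1$. Dividing by $2^d-1$, we find
\[
\zeta_b(-n)=\sum_{i=1}^r
\bigl\{P_d(D_{i-1},D_i)+\lambda_d\,b_i\,R_d(D_{i-1},D_{i+1})\bigr\}\di Q^n ,
\]
which is \eqref{eq.main}, by \eqref{eq.chain}.

Finally, by \eqref{eq.chain} and Lemma \ref{lem.triple}(a), each of the $r$
summands is a polynomial in $b_0,\dots,b_{r-1}$ with rational coefficients,
and the substitution $b_j\mapsto b_{j+1}$ permutes the summands cyclically.
\qed

\begin{remark}
As a check, take $b=(3)$, for which $\zeta_b$ is the Dedekind zeta function of
$\Q(\sqrt5)$. Here $Q_{0,1}=x^2+3xy+y^2$ and $Q_{0,2}=x^2+7xy+y^2$. With
$\lambda_2=1/12$ and $\lambda_4=-1/720$, the formula gives the known value
\[
\zeta_b(-1)=\frac3{144}-\frac{3\,(2-7+2)}{720}=\frac1{30}.
\]
\end{remark}

\end{document}
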